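\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\trans{^{\scriptscriptstyle{\intercal}}}
\def\I{\mathbb{I}}
\def\J{\mathbb{J}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Lc{{\cal L}}
\def\Mc{{\cal M}}
\def\Sc{{\cal S}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\allowdisplaybreaks

\begin{document}

\title{Ergodicity of robust switching control with state-dependent costs\\ and convergence of the relative value function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
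We study the ergodic problem for the fully nonlinear, possibly degenerate, system of quasi variational inequalities of robust switching control. Bayraktar, Cosso and Pham solved it under a dissipativity condition, for constant switching costs and a control set with connected dense interior. We allow any compact control set and costs depending on the state, provided that the cost of a loop decays at most exponentially at infinity, and we show that the exponential rate is optimal. When the noise is nondegenerate in the directions in which the players act, we also prove that $V(T,\cdot)-\lambda T$ converges, although the ergodic system may have many solutions. Examples show that this convergence, uniqueness up to constants, and convergence of the whole family of normalized discounted solutions can all fail even for constant costs.
\end{abstract}

\section{Introduction}

This paper is concerned with the parabolic system
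\begin{equation}\label{par}
\begin{cases}
\min\Big\{\dfrac{\partial V}{\partial T}-\inf_{u\in U}\big[\Lc^{i,u}V+f(x,i,u)\big],\,V-\Sc V\Big\}=0 & \text{on }(0,\infty)\times\R^d\times\I_m,\\
V(0,\cdot)=g & \text{on }\R^d\times\I_m,
\end{cases}
\end{equation}
where $\I_m=\{1,\dots,m\}$, the set $U$ is compact, and
\[
\Lc^{i,u}v=b(x,i,u).D_xv+\tfrac12\mathrm{tr}\big(\sigma\sigma\trans(x,i,u)D_x^2v\big),\qquad
\Sc v(x,i)=\max_{j\ne i}\big[v(x,j)-c(x,i,j)\big].
\]
By \cite{BCP16}, its solution is the value of a game between a switcher and nature:
\begin{equation}\label{repT}
V(T,x,i)=\sup_\alpha\inf_\upsilon\E_{x,i}\Big[\int_0^Tf(X_t,I_t,\upsilon_t)dt+g(X_T,I_T)-\sum_{\tau_n<T}c(X_{\tau_n},I_{\tau_n^-},I_{\tau_n})\Big].
\end{equation}
The switcher sets the regime $I$ through a feedback control $\alpha=(\tau_n,\iota_n)_n$, nature picks a $U$-valued open-loop control $\upsilon$, and $dX_t=b(X_t,I_t,\upsilon_t)dt+\sigma(X_t,I_t,\upsilon_t)dW_t$. The discounted and ergodic counterparts of \eqref{par} are
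\begin{align}
\min\Big\{\beta V^\beta-\inf_{u\in U}\big[\Lc^{i,u}V^\beta+f(x,i,u)\big],\,V^\beta-\Sc V^\beta\Big\}&=0,\label{ell}\\
\min\Big\{\lambda-\inf_{u\in U}\big[\Lc^{i,u}\phi+f(x,i,u)\big],\,\phi-\Sc\phi\Big\}&=0,\label{erg}
\end{align}
both posed on $\R^d\times\I_m$. In \eqref{erg} the constant $\lambda$ is part of the unknown.

Ergodic impulse and switching problems with one player and nondegenerate noise go back to \cite{LP86} and \cite{MPR90}; see \cite{MR25} for recent work, mainly on reflected diffusions. For equations without switching we refer to \cite{AL98}, \cite{BS00}, \cite{BS01}, \cite{HMR15} and, for nondegenerate weakly dissipative dynamics, to \cite{MZ26}. Degenerate dissipative Bellman equations are treated in \cite{CFP16}, where the convergence of $V(T,\cdot)-\lambda T$ is obtained when the ergodic equation has a classical solution with a suitable optimal feedback. Degenerate dissipative Isaacs equations are treated in \cite{LLLZ}.

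The closest result, and to our knowledge the best one available for \eqref{erg}, is Theorem 2.2 of Bayraktar, Cosso and Pham \cite{BCP17}. They assume that the dynamics are dissipative, that $c$ does not depend on $x$, and that the interior of $U$ is connected and dense in $U$. They prove that \eqref{erg} has a solution, that $V(T,\cdot)/T$ and $\beta V^\beta$ tend to $\lambda$, and that $V^\beta-V^\beta(0,i_0)$ tends to $\phi$ along a sequence. Their Remark 2.3(i) leaves open whether $\phi$ is unique up to one constant per regime, and whether $V(T,\cdot)-\lambda T-\phi$ tends to such constants.

We improve on this theorem in three ways. First, we remove the condition on $U$ and let $c$ depend on $x$. We only ask that a loop of switches made at $x$ cost at least $\delta_0e^{-\kappa|x|}$; single switches may be free. Second, we prove that $V(T,\cdot)-\lambda T$ converges to a solution of \eqref{erg}, and that a solution is determined by $m$ numbers, under a partial nondegeneracy condition. No smoothness of $\phi$ and no optimal control is assumed, and the result is new for constant costs as well. Third, we delimit these statements by examples. In particular $e^{-\kappa|x|}$ cannot be replaced by $e^{-\kappa|x|^\rho}$ for any $\rho>1$, and both questions of \cite{BCP17} have a negative answer in the generality in which they were raised.

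The proof in \cite{BCP17} rests on a Lipschitz bound for $V^\beta$, obtained by using the same switches from two initial states, so that the costs cancel. If $c$ depends on $x$, every switch produces an error. The number of switches can only be controlled by the oscillation of $V^\beta$, which is the quantity to be estimated. We therefore prove a modulus of continuity that is \emph{linear} in the size of the solution, and then bound that size by a rescaling argument and a Liouville property. In the parabolic problem the difficulty is that a maximum need not spread from one regime to the others. We replace the strong maximum principle for the system by a scalar one, combined with a pigeonhole argument on the regimes.

Section \ref{S:main} contains the assumptions and the results. Section \ref{S:tools} collects comparison tools and proves the continuity estimate. The parabolic and the elliptic systems are studied in Sections \ref{S:par} and \ref{S:ell}, and the examples are in Section \ref{S:ex}. A standard lemma on doubling of variables is proved in the Appendix.

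\section{Setting and main results}\label{S:main}

\subsection{Notation and assumptions}

Throughout, $U$ is a nonempty compact subset of a Euclidean space, $\|\cdot\|$ is the Frobenius norm, and $\jb{x}=(1+|x|^2)^{1/2}$. The space $C(\R^d\times\I_m)$ carries the topology of locally uniform convergence. Equations and differential inequalities are understood in the viscosity sense \cite{CIL}. For systems one tests one component at a time, and sub- and supersolutions are always continuous. A \emph{path} is a sequence $(j_0,\dots,j_k)$ of regimes, $k\ge0$, with consecutive terms distinct. Its cost at $x$ is $\sum_{l<k}c(x,j_l,j_{l+1})$. It is a \emph{loop} if $k\geq2$, $j_k=j_0$, and $j_0,\dots,j_{k-1}$ are distinct.

The first two assumptions are those of \cite{BCP17}. \emph{They are in force in the whole paper.}

\medskip
{\bf (H1)}
\begin{itemize}
\item[(i)] The functions $b$ and $\sigma$, valued in $\R^d$ and $\R^{d\times d}$, are continuous on $\R^d\times\I_m\times U$ and $L_1$-Lipschitz in $x$.
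\item[(ii)] The real functions $f,c,g$ are continuous, $f$ and $c$ are $L_2$-Lipschitz in $x$, and $|g(x,i)|\le C\jb{x}^2$.
\item[(iii)] $g\ge\Sc g$.
\item[(iv)] $c\ge0$, $c(x,i,i)=0$, and every loop has positive cost at every $x$.
\end{itemize}

{\bf (H2)} \ There is $\gamma>0$ such that, for all $x,x',i,u$,
\[
(x-x').\big(b(x,i,u)-b(x',i,u)\big)+\tfrac12\|\sigma(x,i,u)-\sigma(x',i,u)\|^2\le-\gamma|x-x'|^2.
\]

The main theorem of \cite{BCP17} also requires {\bf (H3)}: $c$ is independent of $x$; and {\bf (H$U$)}: the interior of $U$ is connected and dense in $U$. We drop {\bf (H$U$)} and weaken {\bf (H3)} to the following condition.

\medskip
{\bf (H3$'$)} \ There are $\delta_0,\kappa>0$ such that every loop costs at least $\delta_0e^{-\kappa|x|}$ at every $x$.

\medskip
The last assumption is used only for Theorem \ref{T:conv}.

\medskip
{\bf (H4)} \ There is $k\in\{0,\dots,d\}$ such that the range of $\sigma(x,i,u)$ contains $\R^k\times\{0\}$ for all $(x,i,u)$, and the last $d-k$ rows of $b$ and $\sigma$ do not depend on $(i,u)$.

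\begin{Remark}{\rm
For $k=d$, {\bf (H4)} says that $\sigma$ is invertible; uniform ellipticity is not needed. For $k=0$ it says that the state is exogenous, and $\sigma$ may be arbitrarily degenerate. Intermediate values cover, for instance, kinetic models in which the players act on a noisy velocity.\ep}
\end{Remark}

We use the following facts from \cite{BCP17} (Theorem 2.1, Lemma 3.2, Propositions 3.1 and 4.1), which need only {\bf (H1)}--{\bf (H2)}. System \eqref{par} has a unique continuous solution $V$ with polynomial growth in $x$, locally uniformly in $T$, and it is given by \eqref{repT}. For $\beta>0$, system \eqref{ell} has a unique continuous solution with linear growth, namely
\begin{equation}\label{repbeta}
V^\beta(x,i)=\sup_\alpha\inf_\upsilon\E_{x,i}\Big[\int_0^\infty e^{-\beta t}f(X_t,I_t,\upsilon_t)dt-\sum_{\tau_n<\infty}e^{-\beta\tau_n}c(X_{\tau_n},I_{\tau_n^-},I_{\tau_n})\Big].
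\end{equation}
Finally, $\E_{x,i}|X_t|^2\le C\jb{x}^2$ uniformly in $t,\alpha,\upsilon$. Admissible switching controls satisfy $\tau_n\uparrow\infty$ and include all feedback rules with a bounded number of switches. The representations \eqref{repT} and \eqref{repbeta} are needed only in Section \ref{S:ex}.

\subsection{Main results}

Fix $i_0\in\I_m$.

\begin{Theorem}\label{T:main}
Assume {\bf (H1)}, {\bf (H2)} and {\bf (H3$'$)}.
\begin{itemize}
\item[\rm(i)] System \eqref{erg} has a solution $(\lambda,\phi)$ with $\phi$ of linear growth and $\phi(0,i_0)=0$. The constant $\lambda$ is the same for all solutions of at most quadratic growth. For $T\ge0$ and $\beta\in(0,1]$,
\begin{align*}
|V(T,x,i)-\lambda T-\phi(x,i)|&\le C\big(1+e^{-\gamma T/4}|x|^2\big),\\
|V^\beta(x,i)-\lambda/\beta-\phi(x,i)|&\le C(1+\beta|x|).
\end{align*}
In particular $V(T,\cdot)/T\to\lambda$ as $T\to\infty$, and $\beta V^\beta\to\lambda$ as $\beta\to0$.
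\item[\rm(ii)] The families $V^\beta-V^\beta(0,i_0)$ and $V^\beta-\lambda/\beta$, $\beta\in(0,1]$, are relatively compact in $C(\R^d\times\I_m)$. Their limit points as $\beta\to0$ solve \eqref{erg}, and $\phi$ is a limit point of the first family. Under {\bf (H3)}, all these functions are $L_2/\gamma$-Lipschitz in $x$.
\item[\rm(iii)] If $b$ and $\sigma$ do not depend on $u$, both families converge as $\beta\to0$.
\end{itemize}
\end{Theorem}

Since {\bf (H1)} and {\bf (H3)} imply {\bf (H3$'$)}, this contains Theorem 2.2 of \cite{BCP17}.

\begin{Theorem}\label{T:conv}
Assume {\bf (H1)}, {\bf (H2)}, {\bf (H3$'$)} and {\bf (H4)}.
\begin{itemize}
\item[\rm(i)] There is a solution $(\lambda,\phi_g)$ of \eqref{erg}, with $\phi_g$ of linear growth, such that
\[
V(T,\cdot)-\lambda T\ \overset{T\to\infty}{\longrightarrow}\ \phi_g\qquad\text{in }C(\R^d\times\I_m).
\]
\item[\rm(ii)] There is $x_*\in\R^d$, depending only on $b$ and $\sigma$, such that any two solutions $\phi,\phi'$ of \eqref{erg} of at most quadratic growth satisfy
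\[
\sup_{x,i}\,(\phi-\phi')(x,i)=\max_i\,(\phi-\phi')(x_*,i).
\]
Hence $\phi\mapsto\phi(x_*,\cdot)\in\R^m$ is an isometry for the supremum distances.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:ex}
{\rm(i)} For every $\rho>1$ there are data satisfying {\bf (H1)}--{\bf (H2)}, with loops costing at least $e^{-\jb{x}^\rho}$, for which \eqref{erg} has no solution of at most quadratic growth.

Moreover, each of the following occurs for some data satisfying {\bf (H1)}, {\bf (H2)}, {\bf (H3)} and {\bf (H$U$)}:
\begin{itemize}
\item[\rm(ii)] $V(T,x,i)-\lambda T$ is periodic and nonconstant in $T$ for some $(x,i)$;
\item[\rm(iii)] $d=1$, $\sigma\equiv1$, and \eqref{erg} has bounded solutions $\phi,\phi'$ such that $(\phi-\phi')(\cdot,i)$ is nonconstant for some $i$;
\item[\rm(iv)] neither family in Theorem \ref{T:main}{\rm(ii)} converges as $\beta\to0$.
\end{itemize}
\end{Theorem}

\begin{Remark}{\rm
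By (ii), {\bf (H4)} cannot be omitted from Theorem \ref{T:conv}. By (iii), uniqueness up to one constant per regime fails even under {\bf (H4)}. By (iv), the passage to a subsequence in \cite{BCP17} is unavoidable. Two questions are not settled here: whether $\beta V^\beta$ has a constant limit under {\bf (H1)}--{\bf (H2)} alone, and whether (iv) can occur under {\bf (H4)}.\ep}
\end{Remark}

The key step is Proposition \ref{P:mod}. It gives the compactness needed in Proposition \ref{P:conv}, where the long time limit is identified assuming that \eqref{erg} is solvable. It also gives the uniform bound of Proposition \ref{P:bound}, from which solvability follows. The proofs of Theorems \ref{T:main} and \ref{T:conv} are assembled in Section \ref{SS:proofs}.

\section{Comparison tools and a continuity estimate}\label{S:tools}

For $\beta\ge0$ and a continuous function $h(x,i,u)$, let $S(\beta,h)$ denote the system
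\[
\min\Big\{\partial_tv+\beta v-\inf_{u\in U}\big[\Lc^{i,u}v+h\big],\,v-\Sc v\Big\}=0.
\]
Solutions of \eqref{ell} and \eqref{erg} are regarded as time-independent solutions of $S(\beta,f)$ and $S(0,f-\lambda)$. A supersolution satisfies $v\ge\Sc v$ at every point, because it is continuous and the points where a component can be touched from below by a smooth function are dense. On scalar functions we use the sublinear operator
\[
\Mc w=\max_{i\in\I_m,\,u\in U}\Lc^{i,u}w.
\]

\subsection{Differences of solutions}

The first lemma is the usual way of exploiting the absence of free loops; see \cite{IK91}.

\begin{Lemma}\label{L:select}
Let $x\in\R^d$ and $\xi,\xi'\in\R^m$, with $\xi'_i\ge\xi'_j-c(x,i,j)$ for all $i,j$. Then some maximizer $i$ of $\xi_i-\xi'_i$ satisfies $\xi_i>\xi_j-c(x,i,j)$ for all $j\ne i$.
\end{Lemma}
\textbf{Proof.} Otherwise, for each maximizer $i$ there is $j\ne i$ with $\xi_i\le\xi_j-c(x,i,j)$. Then $\xi_j-\xi_j'\ge\xi_i-\xi_i'$, so $j$ is a maximizer too. Iterating, we run into a loop. Adding the inequalities along it shows that its cost is nonpositive, contrary to {\bf (H1)}(iv).\ep

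\begin{Lemma}\label{L:diff}
Let $v$ be a subsolution of $S(\beta,h)$ and $v'$ a supersolution of $S(\beta,h')$. Then $w=\max_i(v-v')(\cdot,\cdot,i)$ satisfies $\partial_tw+\beta w-\Mc w\le\max_{i,u}(h-h')$.
\end{Lemma}
\textbf{Proof.} Let $\psi$ touch $w$ from above at $(t,x)$. Take $i$ from Lemma \ref{L:select} with $\xi=v(t,x,\cdot)$ and $\xi'=v'(t,x,\cdot)$. Near $(t,x)$ we have $v>\Sc v$ in regime $i$. There, $v(\cdot,\cdot,i)$ and $v'(\cdot,\cdot,i)$ are a sub- and a supersolution of the equations without obstacle. Since $\psi$ touches their difference from above, Lemma \ref{L:double}(ii) with $\J=\{i\}$ gives the claim.\ep

Dissipativity controls slightly more than two moments, and we need this margin. Put
\[
p=2+\gamma/L_1^2,\qquad \theta=p/2-1>0.
\]
We have
\[
\Lc^{i,u}\jb{x}^q=q\jb{x}^{q-2}\Big(x.b+\frac12\|\sigma\|^2+\frac{q-2}{2}\,\frac{|\sigma\trans x|^2}{\jb{x}^2}\Big).
\]
By {\bf (H2)} with $x'=0$, $x.b+\frac12\|\sigma\|^2\le-\gamma|x|^2+C\jb{x}$. Also $\|\sigma\|^2\le L_1^2|x|^2+C\jb{x}$. For $q\le p$ the bracket is thus at most $-\frac\gamma2|x|^2+C\jb{x}$. Hence there is $C_0\ge\gamma$ such that, for $q\in\{1,2,p\}$,
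\begin{equation}\label{lyap}
\Mc\jb{x}^q\le C_0-\frac\gamma4\jb{x}^q\ \text{ on }\R^d,\qquad
\Mc\jb{x}^q\le-\frac\gamma8\jb{x}^q\ \text{ outside }K:=\{\jb{x}\le8C_0/\gamma\}.
\end{equation}

\begin{Lemma}\label{L:max}
Let $w$ be upper semicontinuous, $A\ge0$ and $q\in\{1,2,p\}$.
\begin{itemize}
\item[\rm(i)] Let $w$ be defined on $[0,\infty)\times\R^d$, with polynomial growth locally uniformly in $t$. If $\partial_tw-\Mc w\le0$ for $t>0$ and $w(0,x)\le A\jb{x}^q$, then $w\le A(e^{-\gamma t/4}\jb{x}^q+4C_0/\gamma)$.
\item[\rm(ii)] If $\beta>0$, $w\le C\jb{x}^2$ and $\beta w-\Mc w\le A\jb{x}^q$ on $\R^d$, then $w\le\frac{4A}\gamma(\jb{x}^q+C_0/\beta)$.
\item[\rm(iii)] If $\beta\ge0$, $w\le C\jb{x}^2$ and $\partial_tw+\beta w-\Mc w\le A\jb{x}$ on $\R\times\R^d$, then $w\le\sup_{\R\times K}w^++\frac{8A}\gamma\jb{x}$. If $\beta=A=0$, then $\sup w=\sup_{\R\times K}w$.
\end{itemize}
\end{Lemma}
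\textbf{Proof.} For $\eta>0$ consider, respectively,
\begin{align*}
\psi&=A\big(e^{-\gamma t/4}\jb{x}^q+\tfrac{4C_0}\gamma(1-e^{-\gamma t/4})\big)+\eta\big(e^{\Lambda t}\jb{x}^N+(T-t)^{-1}\big),\quad 0\le t<T,\\
\psi&=\tfrac{4A}\gamma\big(\jb{x}^q+C_0/\beta\big)+\eta\big(\jb{x}^p+C_0/\beta\big),\\
\psi&=\textstyle\sup_{\R\times K}w^++\tfrac{8A}\gamma\jb{x}+\eta\big(\jb{x}^p+\tfrac\gamma{16}\jb{t}\big).
\end{align*}
In the first line $N$ exceeds the growth exponent of $w$ on $[0,T]$, and $\Mc\jb{x}^N\le\Lambda\jb{x}^N$. If $w-\psi$ is positive somewhere, it attains a positive maximum, with $t>0$ in case (i) and $x\notin K$ in case (iii). By \eqref{lyap}, $\psi$ is a strict supersolution at that point, which is impossible. Let $\eta\to0$. The last assertion follows by adding a constant to $w$.\ep

\subsection{The continuity estimate}

Comparison proofs for quasi variational inequalities often perturb a solution by means of a function that satisfies the obstacle inequality strictly; see, e.g., Chapter 5 of \cite{Pham09}. We use a quantitative form of this device.

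\begin{Lemma}\label{L:chi}
Assume {\bf (H3$'$)} and let $\delta(x)=\frac{\delta_0}{2m}e^{-\kappa|x|}$. There is a bounded smooth function $\chi$ on $\R^d\times\I_m$ such that
\[
c(x,i,j)+\chi(x,i)-\chi(x,j)\ge\delta(x)\quad(j\ne i),\qquad |\Lc^{i,u}\chi(x,i)|\le C\jb{x}^2e^{\kappa|x|}.
\]
\end{Lemma}
\textbf{Proof.} For the modified costs $c(x,i,j)-2\delta(x)$, $j\neq i$, every loop has nonnegative cost. Let $-\chi^0(x,i)$ be the least modified cost of a path starting from $i$, the trivial path included. Only paths without repetition matter, so $\chi^0$ is Lipschitz and $0\le\chi^0\le\delta_0$. By construction $c(x,i,j)+\chi^0(x,i)-\chi^0(x,j)\ge2\delta(x)$.

Take a smooth partition of unity $(\zeta_n)_{n\ge0}$, bounded in $C^2$, with $\zeta_n$ supported in $\{n-1\le|x|\le n+1\}$. Let $\chi^{(n)}$ be the mollification of $\chi^0$ at scale $r_0e^{-\kappa n}$, and set $\chi=\sum_n\zeta_n\chi^{(n)}$. For small $r_0$ we have $|\chi-\chi^0|\le\delta/2$ and $|D_x\chi|+\|D_x^2\chi\|\le Ce^{\kappa|x|}$.\ep

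\begin{Proposition}\label{P:mod}
Assume {\bf (H3$'$)}. There are $s_0\ge1$ and $C$, depending only on $b,\sigma,f,c$, with the following property. Let $M\ge1$ and $|\ell|\le M$. Let $v\in C([0,\infty)\times\R^d\times\I_m)$ solve $S(\beta,f-\ell)$ for $t>0$, with $|v|\le M\jb{x}$. Suppose that either
\begin{itemize}
\item[\rm(a)] $\beta\in(0,1]$ and $v$ is independent of $t$, or
\item[\rm(b)] $\beta=0$ and $v(0,\cdot)$ is bounded by $M$ and $M$-Lipschitz in $x$.
\end{itemize}
Then, for all $t,x,y,i$ and all $s\ge s_0$,
\begin{equation}\label{mod}
v(t,x,i)-v(t,y,i)\le CM\big(s^{-\theta}\jb{x}^p+e^{\gamma s}|x-y|^2\big).
\end{equation}
\end{Proposition}
Choosing $s=\gamma^{-1}\log(1/|x-y|)$ shows that $v/M$ has a logarithmic modulus of continuity on compact sets, independent of $M$, $\beta$ and $t$.

\medskip\noindent
\textbf{Proof.} For $s\ge1$ put $\eps(s)=e^{-\gamma s/4}$, $a(s)=s^{-p/2}$, and
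\begin{align*}
\Phi(s;t,x,y,i)&=(1+\eps(s))v(t,x,i)-\eps(s)\chi(x,i)-v(t,y,i)-M\big(a(s)\jb{x}^p+e^{\gamma s}|x-y|^2\big),\\
\Theta(s;t)&=\sup_{x,y,i}\Phi(s;t,x,y,i)^+ .
\end{align*}

\step{I}{Localization.} Suppose $\Phi(s;t,x,y,i)\ge0$. Since $\jb{y}\le\jb{x}+|x-y|$,
\[
a(s)\jb{x}^p+e^{\gamma s}|x-y|^2\le C\jb{x}+|x-y|\le C'\jb{x}+\tfrac12e^{\gamma s}|x-y|^2.
\]
With $\nu=p/(2p-2)<1$, this gives
\begin{equation}\label{loc}
\jb{x}\le Cs^\nu,\qquad|x-y|\le C\sqrt s\,e^{-\gamma s/2},\qquad\text{and hence}\qquad\Theta(s;t)\le CMs.
\end{equation}
Let
\[
R(t,x,i)=\max_u\big(|\Lc^{i,u}\chi|+|f-\ell|\big)+\tfrac\gamma4|v-\chi|+|\chi|\ \le\ CM\jb{x}^2e^{\kappa|x|}.
\]
By \eqref{loc}, $e^{\kappa|x|}\le e^{Cs^\nu}$, which is subexponential in $s$. So there is $s_0$, depending only on the data, such that $s\ge s_0$ and $\Phi(s;t,x,y,i)\ge0$ imply
\begin{equation}\label{small}
L_2|x-y|<\eps(s)\delta(x),\qquad L_2|x-y|+\eps(s)R(t,x,i)\le Ma(s).
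\end{equation}

\step{II}{Doubling of variables.} Let $C_1=(C_0+2)/\theta$. We claim that
\begin{equation}\label{Theta}
\Theta(s;T)\le e^{-\beta T}\Theta(s+T;0)+C_1Ms^{-\theta},\qquad s\ge s_0,\ T>0.
\end{equation}
Set $s_t=s+T-t$ and $B(t)=e^{-\beta t}\Theta(s+T;0)+C_1Ms_t^{-\theta}$. Then
\begin{equation}\label{Bprime}
B'(t)+\beta B(t)\ge(C_0+2)Ma(s_t).
\end{equation}
If \eqref{Theta} fails, then for small $\eta>0$ the function $\Phi(s_t;t,x,y,i)-B(t)-\eta/(T-t)$ takes a positive value on $[0,T)\times\R^{2d}\times\I_m$. It attains its maximum at some $(t,x,y,i)$, and $t>0$ by the choice of $B$. At this point $\Phi>B(t)>0$, so \eqref{small} holds with $s_t$ in place of $s$. Below, $\eps$ and $a$ stand for $\eps(s_t)$ and $a(s_t)$.

\step{III}{The obstacle is not active.} Suppose $v(t,x,i)\le v(t,x,j)-c(x,i,j)$ for some $j\ne i$. Since $v(t,y,i)\ge v(t,y,j)-c(y,i,j)$, replacing $i$ by $j$ increases $\Phi$ by at least
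\[
c(x,i,j)-c(y,i,j)+\eps\big(c(x,i,j)+\chi(x,i)-\chi(x,j)\big)\ \ge\ \eps\delta(x)-L_2|x-y|\ >\ 0.
\]
This contradicts maximality. Thus $v>\Sc v$ in regime $i$ near $(t,x)$.

\step{IV}{Proof of \eqref{Theta}.} We have $d\eps/dt=\gamma\eps/4$ and $da/dt\ge0$. Near $(t,x)$, the function $(1+\eps)v(\cdot,\cdot,i)$ is a subsolution of \eqref{scalar} with $\J=\{i\}$ and $h=(1+\eps)(f-\ell-\beta v)+\gamma\eps v/4$. The function $v(\cdot,\cdot,i)$ is a supersolution with $h'=f-\ell-\beta v$. Apply Lemma \ref{L:double}(i) with
\[
\psi=\eps\chi(\cdot,i)+Ma\jb{\cdot}^p+B+\frac{\eta}{T-t},\qquad A(t)=Me^{\gamma s_t}.
\]
Since $A'+2\gamma A\ge0$, \eqref{lyap} gives
\begin{align*}
&B'(t)+\beta\big[(1+\eps)v(t,x,i)-v(t,y,i)\big]\\
&\qquad\le\ C_0Ma+L_2|x-y|+\eps\Big(\max_u\big(|\Lc^{i,u}\chi|+|f-\ell|\big)+\tfrac\gamma4|v-\chi|\Big).
\end{align*}
The square bracket is at least $B(t)+\eps\chi(x,i)$. As $\beta\le1$, \eqref{small} yields $B'(t)+\beta B(t)\le(C_0+1)Ma$. This contradicts \eqref{Bprime}.

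\step{V}{Conclusion.} In case (a), $\Theta(s;T)$ does not depend on $T$, and $e^{-\beta T}\Theta(s+T;0)\to0$ as $T\to\infty$ by \eqref{loc}. In case (b),
\[
\Theta(s+T;0)\le M\sup_{r\ge0}\big(r-e^{\gamma s}r^2\big)+CM\eps(s)\le CMe^{-\gamma s/4}.
\]
In both cases $\Theta(s;t)\le CMs^{-\theta}$ for all $t$. Since $\eps(s)+a(s)\le Cs^{-\theta}$, \eqref{mod} follows.\ep

\section{Long time behavior of the parabolic system}\label{S:par}

Let $v,v'$ be continuous for $t\ge0$, with polynomial growth locally uniformly in $t$, and solve the same system $S(0,h)$ for $t>0$. For $q\in\{1,2,p\}$, Lemmas \ref{L:diff} and \ref{L:max}(i) give
\begin{equation}\label{contr}
|v-v'|(0,\cdot)\le A\jb{x}^q\quad\Longrightarrow\quad|v-v'|(t,\cdot)\le A\big(e^{-\gamma t/4}\jb{x}^q+4C_0/\gamma\big),\quad t\ge0.
\end{equation}
Applying this to $V-\lambda t$ and $\phi$, we get the following variant of Proposition 3.3 in \cite{BCP17}.

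\begin{Proposition}\label{P:parbound}
If $(\lambda,\phi)$ solves \eqref{erg} and $|\phi|\le C\jb{x}^2$, then
\[
|V(T,x,i)-\lambda T-\phi(x,i)|\le C(1+e^{-\gamma T/4}|x|^2).
\]
In particular all such solutions have the same $\lambda$.
\end{Proposition}

\subsection{Propagation of maxima}

Step II of the next proof is the exterior normal argument of Bony \cite{Bony}.

\begin{Lemma}\label{L:prop}
Assume {\bf (H4)}. There is $x_*\in\R^d$, depending only on $b$ and $\sigma$, with the following property. If $w\in C(\R\times\R^d)$ satisfies $\partial_tw-\Mc w\le0$ and attains its supremum $w^*$, then
\[
\mathrm{dist}\big(x_*,\{x:w(t,x)=w^*\}\big)\to0\qquad\text{as }t\to-\infty.
\]
\end{Lemma}
\textbf{Proof.} Write $x=(y,z)\in\R^k\times\R^{d-k}$ and $Z=\{w=w^*\}\subset\R\times\R^d$.

\step{I}{The indicator of $Z$ is a subsolution.} The functions $(1+n(w-w^*))^+$ are subsolutions of $\partial_t-\Mc$ and decrease to $1_Z$. By stability, $\partial_t1_Z-\Mc1_Z\le0$.

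\step{II}{$Z$ is invariant under translations in $y$.} Let $P=(t,x)$ be any point, let $\bar P=(\bar t,\bar x)$ be a nearest point of $Z$, and put $\xi=\bar x-x$. For $\Lambda>0$ let $\psi(Q)=-\exp(-\Lambda|Q-P|^2)$. The restriction of $\psi$ to $Z$ is minimal at $\bar P$, so $1_Z-\psi$ has a local maximum there. Step I gives
\[
2\Lambda(\bar t-t)\le\max_{i,u}\big[2\Lambda\,b.\xi+\Lambda\|\sigma\|^2-2\Lambda^2|\sigma\trans\xi|^2\big](\bar x,i,u).
\]
Letting $\Lambda\to\infty$, we find $(i,u)$ with $\sigma\trans(\bar x,i,u)\xi=0$. By {\bf (H4)}, the $y$-component of $\xi$ vanishes. The locally Lipschitz function $\mathrm{dist}(\cdot,Z)^2$ has gradient $2(P-\bar P)$ wherever it is differentiable, so it does not depend on $y$. Hence $Z=\{(t,y,z):(t,z)\in Z'\}$ for a closed set $Z'$.

\step{III}{The uncontrolled coordinates.} If $k=d$, Step I says that $1_{Z'}$ is nonincreasing in $t$, and any $x_*$ will do. Otherwise let $b_0(z),\sigma_0(z)$ be the last $d-k$ rows of $b,\sigma$ at $x=(0,z)$. Let $Y^z$ be the diffusion with these coefficients started at $z$, and $\Lc_0$ its generator. The pair $(b_0,\sigma_0)$ inherits {\bf (H2)}, so $\E|Y_t^z-Y_t^{z'}|^2\le e^{-2\gamma t}|z-z'|^2$. The semigroup is thus a strict contraction for the quadratic Wasserstein distance, and the law of $Y^z_t$ converges to a probability $\pi$ independent of $z$. Fix $z_*$ in the support of $\pi$ and put $x_*=(0,z_*)$.

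After a time shift we may assume $(0,z_0)\in Z'$. Testing $1_Z$ at points with $y=0$ shows that $\partial_t1_{Z'}-\Lc_01_{Z'}\le0$. Let $O$ be an open ball centered at $z_*$, and let $\varphi$ be continuous with $\varphi<1$ on $O$ and $\varphi=1$ elsewhere. Suppose that $Z'$ does not meet $\{-T\}\times O$, so that $1_{Z'}(-T,\cdot)\le\varphi$. Compare $1_{Z'}$ with the bounded continuous solution $(t,z)\mapsto\E\varphi(Y^z_{t+T})$, using Lemmas \ref{L:double}(ii) and \ref{L:max}(i) for $\Lc_0$. We get $1\le\E\varphi(Y_T^{z_0})$. This is false for large $T$, because $\int\varphi\,d\pi<1$.\ep

\subsection{Convergence}

We show that the $\omega$-limits of $V-\lambda t$ are monotone in time, which is the general strategy of Barles and Souganidis \cite{BS00}. Here monotonicity comes from the finiteness of $\I_m$. The argument is in the spirit of the results on $\omega$-limit sets of maps that are nonexpansive for the supremum norm of $\R^m$ \cite{Nuss}, \cite{Sine}.

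\begin{Proposition}\label{P:conv}
Assume {\bf (H3$'$)} and {\bf (H4)}, and let \eqref{erg} have a solution $(\lambda,\phi)$ with $\phi$ of linear growth. Then $V(T,\cdot)-\lambda T$ converges in $C(\R^d\times\I_m)$ to a solution of \eqref{erg} of linear growth.
\end{Proposition}
\textbf{Proof.} It suffices to prove convergence. The limit then solves \eqref{erg} by stability, and differs from $\phi$ by a bounded function by Proposition \ref{P:parbound}.

\step{I}{Reduction to bounded Lipschitz $g$.} Let $\hat c(x,i,j)$ be the least cost of a path from $i$ to $j$, and let $\Pi g(x,i)=\max_j[g(x,j)-\hat c(x,i,j)]$. By {\bf (H1)}(iii), $\Pi g=g$. As $p>2$, for each $\eta>0$ there is a smooth compactly supported $\tilde g$ with $|\tilde g-g|\le\eta\jb{x}^p$. The function $\Pi\tilde g$ is bounded and Lipschitz, satisfies {\bf (H1)}(iii), and $|\Pi\tilde g-g|\le\eta\jb{x}^p$. By \eqref{contr}, the solutions with initial data $g$ and $\Pi\tilde g$ differ by at most $C\eta\jb{x}^p$ at all times. By the Cauchy criterion, we may therefore assume that $g$ is bounded and Lipschitz.

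\step{II}{Compactness.} Let $v=V-\lambda t$. Comparing with $\phi$ through \eqref{contr} with $q=1$ gives $|v|\le C\jb{x}$. By Proposition \ref{P:mod}(b), $v$ is locally equicontinuous in $x$, uniformly in $t$. Next, $\omega(\tau)=\sup_{x,i}|v(\tau,x,i)-g(x,i)|/\jb{x}^2$ tends to $0$ with $\tau$, and \eqref{contr} gives $|v(t+\tau,x,i)-v(t,x,i)|\le C\omega(\tau)\jb{x}^2$.

Let $\Gamma$ be the set of locally uniform limits on $\R\times\R^d\times\I_m$ of sequences $v(t_n+\cdot,\cdot)$ with $t_n\to\infty$. It is nonempty, compact and invariant under time shifts. Its elements solve $S(0,f-\lambda)$ and satisfy the same bounds as $v$.

\step{III}{Every element of $\Gamma$ is nonincreasing in time.} For $\tau\ge0$ let
\[
N(\tau)=\max\big\{\bar v(\tau,x,i)-\bar v(0,x,i):\ \bar v\in\Gamma,\ x\in K,\ i\in\I_m\big\}.
\]
The function $N$ is bounded and continuous, and $N(0)=0$. By shift invariance and Lemmas \ref{L:diff} and \ref{L:max}(iii),
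\begin{equation}\label{Nglob}
\bar v(t+\tau,x,i)-\bar v(t,x,i)\le N(\tau)\qquad\text{for all }\bar v\in\Gamma\text{ and all }t,x,i.
\end{equation}
Suppose that $N$ takes a positive value. For small $\eta>0$, the function $N(\tau)-\eta\tau$ then has a positive maximum. Let $\tau_*>0$ be its \emph{largest} maximizer, and choose $\bar v$ attaining $N(\tau_*)$. The function
\[
w(t,x)=\max_i\big[\bar v(t+\tau_*,x,i)-\bar v(t,x,i)\big]
\]
satisfies $\partial_tw-\Mc w\le0$ and attains its supremum $N(\tau_*)$. By Lemma \ref{L:prop} and equicontinuity, $w(t,x_*)\to N(\tau_*)$ as $t\to-\infty$. Replacing $\bar v$ by a limit point of $\bar v(\cdot-n,\cdot)$, we may assume that $w(t,x_*)=N(\tau_*)$ for every $t\in\R$.

Among any $m+1$ times in $(0,\tau_*)$ there are two, $t<t'$, for which the maximum defining $w(\cdot,x_*)$ is attained in the same regime $i$. Put $r=t'-t\in(0,\tau_*)$ and $F=\bar v(\cdot,x_*,i)$. By \eqref{Nglob},
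\[
N(\tau_*+r)+N(\tau_*-r)\ \ge\ \big[F(t'+\tau_*)-F(t)\big]+\big[F(t+\tau_*)-F(t')\big]\ =\ 2N(\tau_*).
\]
Hence both $\tau_*+r$ and $\tau_*-r$ maximize $N(\tau)-\eta\tau$, contrary to the choice of $\tau_*$. Therefore $N\le0$.

\step{IV}{Conclusion.} Take $\bar v\in\Gamma$. By Steps II and III, $\bar v(t,\cdot)$ converges locally uniformly as $t\to\infty$ to some $\phi_g$. This is a time-independent element of $\Gamma$. So it solves \eqref{erg}, and $v(t_n,\cdot)\to\phi_g$ for some $t_n\to\infty$. By the uniform linear growth, $|v(t_n,\cdot)-\phi_g|\le\eta_n\jb{x}^2$ with $\eta_n\to0$. Now \eqref{contr} gives $|v(t,\cdot)-\phi_g|\le C\eta_n\jb{x}^2$ for all $t\ge t_n$.\ep

\section{Vanishing discount limit of the elliptic system}\label{S:ell}

\subsection{Estimates}

\begin{Proposition}\label{P:ellbound}
If $(\lambda,\phi)$ solves \eqref{erg} and $|\phi|\le C\jb{x}^q$ with $q\in\{1,2\}$, then
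\[
|V^\beta-\lambda/\beta-\phi|\le C(1+\beta\jb{x}^q)\qquad\text{for all }\beta>0.
\]
\end{Proposition}
\textbf{Proof.} The function $\phi+\lambda/\beta$ solves $S(\beta,f+\beta\phi)$. Apply Lemma \ref{L:diff} in both orders, and then Lemma \ref{L:max}(ii) with $A=C\beta$.\ep

Set $\lambda^\beta=\beta V^\beta(0,i_0)$ and $\phi^\beta=V^\beta-V^\beta(0,i_0)$, so that $\phi^\beta$ solves $S(\beta,f-\lambda^\beta)$. Bounding $\phi^\beta$ by rescaling and contradiction is classical for uniformly elliptic equations \cite{AL98}. Here Proposition \ref{P:mod} takes the place of elliptic regularity, and dissipativity takes the place of the strong maximum principle.

\begin{Proposition}\label{P:bound}
Under {\bf (H3$'$)}, $|\lambda^\beta|\le C$ and $|\phi^\beta|\le C\jb{x}$ uniformly in $\beta\in(0,1]$.
\end{Proposition}
\textbf{Proof.}

\step{I}{Reduction to $K$.} Since $c\ge0$, the zero function solves $S(\beta,0)$. Comparing $V^\beta$ with it through Lemmas \ref{L:diff} and \ref{L:max}(ii) gives $|V^\beta|\le C(\jb{x}+1/\beta)$. Thus $|\lambda^\beta|\le C$, and
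\[
M_\beta:=\max\Big\{1,\ |\lambda^\beta|,\ \sup_{x,i}|\phi^\beta(x,i)|/\jb{x}\Big\}\le C/\beta.
\]
Comparing $\phi^\beta$ with zero through Lemmas \ref{L:diff} and \ref{L:max}(iii) gives
\begin{equation}\label{MK}
M_\beta\le\max_{K\times\I_m}|\phi^\beta|+C.
\end{equation}

\step{II}{Rescaling.} Suppose that $M_n:=M_{\beta_n}\to\infty$, which forces $\beta_n\to0$. By Proposition \ref{P:mod}(a), the functions $w_n=\phi^{\beta_n}/M_n$ converge locally uniformly along a subsequence. The obstacle inequality gives $w_n(x,j)-w_n(x,i)\le c(x,i,j)/M_n$, so the limit $w$ does not depend on the regime. It satisfies $|w|\le\jb{x}$, $w(0)=0$ and, by \eqref{MK}, $\max_K|w|\ge1$. We claim that
\begin{equation}\label{isaacs}
-\max_{i\in\I_m}\min_{u\in U}\Lc^{i,u}w=0\qquad\text{on }\R^d.
\end{equation}
For each $i$, $w_n(\cdot,i)$ is a supersolution of
\begin{equation}\label{wn}
\beta_nw_n-\min_u\big[\Lc^{i,u}w_n+(f-\lambda^{\beta_n})/M_n\big]=0.
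\end{equation}
Hence $w$ is a supersolution of \eqref{isaacs}. Now let $w-\psi$ have a strict local maximum at $x$. Then $\max_iw_n(\cdot,i)-\psi$ has local maxima at points $x_n\to x$. By Lemma \ref{L:select} with $\xi'=0$, some maximizer $i_n$ of $w_n(x_n,\cdot)$ satisfies $\phi^{\beta_n}>\Sc\phi^{\beta_n}$ at $(x_n,i_n)$. So the subsolution inequality for \eqref{wn} holds at $(x_n,i_n)$ with test function $\psi$. Along a subsequence $i_n=i$ is constant, and in the limit $\min_u\Lc^{i,u}\psi(x)\ge0$. This proves \eqref{isaacs}.

\step{III}{Liouville property.} For $A,\eta>0$ let $(x_\eta,y_\eta)$ maximize $w(x)-w(y)-A|x-y|^2-\eta\jb{x}^2$. Lemma \ref{L:double}(i) with $\J=\I_m$, together with \eqref{lyap}, gives
\[
2\gamma A|x_\eta-y_\eta|^2\le\eta\big(C_0-\tfrac\gamma4\jb{x_\eta}^2\big).
\]
As $\eta\to0$, $x_\eta$ stays bounded and $x_\eta-y_\eta\to0$, so that $w(x_\eta)-w(y_\eta)\to0$. It follows that $w(x)-w(y)\le A|x-y|^2$ for all $x,y$ and all $A>0$. Thus $w\equiv w(0)=0$, contradicting $\max_K|w|\ge1$.\ep

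For constant costs we recover the Lipschitz bound of \cite{BCP17} without {\bf (H$U$)}.

\begin{Proposition}\label{P:lip}
Under {\bf (H3)}, $V^\beta$ is $L_2/\gamma$-Lipschitz in $x$.
\end{Proposition}
\textbf{Proof.} Let $L=L_2/\gamma$ and $\eta>0$. Suppose that the maximum $m_\eta$ of
\[
V^\beta(x,i)-V^\beta(y,i)-L|x-y|-\eta|x-y|^2-\eta\jb{x}^2
\]
is positive, and attained at $(\bar x,\bar y,i)$. Then $r=|\bar x-\bar y|>0$. Since $c$ is constant, Lemma \ref{L:select} lets us choose $i$ with $V^\beta>\Sc V^\beta$ at $(\bar x,i)$. We have $2|x-y|\le|x-y|^2/r+r$, with equality at $(\bar x,\bar y)$. So Lemma \ref{L:double}(i) applies with $A=L/(2r)+\eta$, and gives $\gamma Lr\le\eta C_0+L_2r-\beta m_\eta$. Hence $m_\eta\le\eta C_0/\beta$. Let $\eta\to0$.\ep

\subsection{Proofs of Theorems \ref{T:main} and \ref{T:conv}}\label{SS:proofs}

\textbf{Proof (of Theorem \ref{T:main}).} (i)--(ii) By Propositions \ref{P:bound} and \ref{P:mod}(a), the family $(\lambda^\beta,\phi^\beta)_{\beta\le1}$ is relatively compact. By stability, its limit points as $\beta\to0$ solve \eqref{erg}, and they have linear growth. Let $(\lambda,\phi)$ be one of them. Propositions \ref{P:parbound} and \ref{P:ellbound} give (i). They also show that $W^\beta:=V^\beta-\lambda/\beta$ differs from $\phi^\beta$ by a constant that is bounded in $\beta$. With Proposition \ref{P:lip}, this gives (ii).

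(iii) This is the analogue for switching systems of the convergence theorems for convex equations in \cite{DFIZ} and \cite{IMT}, whose proofs use Mather measures. We argue directly. Replacing $f$ by $\min_uf$, we may suppose that nothing depends on $u$.

Let $W^{\beta_n}\to W$ with $\beta_n\to0$. By the uniform linear growth, $|W^{\beta_n}-W|\le\eta_n\jb{x}^2$ with $\eta_n\to0$. For $0<\beta<\beta_n$ put
\[
\widetilde W=\frac\beta{\beta_n}W^{\beta_n}+\Big(1-\frac\beta{\beta_n}\Big)W.
\]
Then $\widetilde W\ge\Sc\widetilde W$ by convexity of $\Sc$. Supersolutions of linear equations can be added, by Lemma \ref{L:double}(ii) applied to one of them and the negative of the other. Hence $\beta W^{\beta_n}+\lambda-\Lc^i\widetilde W-f\ge0$ in each regime. In other words, $\widetilde W$ is a supersolution of $S\big(\beta,f-\lambda+\beta(\widetilde W-W^{\beta_n})\big)$, while $W^\beta$ solves $S(\beta,f-\lambda)$. Lemmas \ref{L:diff} and \ref{L:max}(ii), with $A=\beta\eta_n$, give
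\[
W^\beta\le\widetilde W+C\eta_n\big(1+\beta\jb{x}^2\big).
\]
Letting $\beta\to0$ and then $n\to\infty$, we get $\limsup_{\beta\to0}W^\beta\le W$. This holds for every limit point $W$, so there is only one. Finally $\phi^\beta=W^\beta-W^\beta(0,i_0)$.\ep

\noindent\textbf{Proof (of Theorem \ref{T:conv}).} Part (i) follows from Theorem \ref{T:main} and Proposition \ref{P:conv}. For (ii), the two solutions have the same $\lambda$, so $w=\max_i(\phi-\phi')(\cdot,i)$ satisfies $-\Mc w\le0$. It attains its supremum by Lemma \ref{L:max}(iii). By Lemma \ref{L:prop}, the closed set where it does so contains $x_*$.\ep

\section{Counterexamples}\label{S:ex}

This section proves Theorem \ref{T:ex}. When the data do not depend on $u$ we take $U=[0,1]$, and $g=0$ unless stated otherwise. We use the signs $s_1=1$, $s_2=-1$, $s_3=0$.

\subsection{Optimality of the exponential rate}

\textbf{Proof (of Theorem \ref{T:ex}(i)).} Let $d=3$, $m=2$, $\mu=1-1/\rho$ and $\delta(r)=e^{-\jb{r}^\rho}$. For $j\ne i$ set
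\begin{align*}
b(x,i)&=\big(-x_1+\mu s_i\jb{x_3},\,-x_2,\,-x_3\big),&\sigma(x)&=\mathrm{diag}\big(0,0,\sqrt{2/\rho}\,\jb{x_3}\big),\\
f(x)&=-(|x_1|-1)^+,&c(x,i,j)&=|x_1-s_i\delta(x_3)|+|x_2|.
\end{align*}
Then {\bf (H1)} holds, {\bf (H2)} holds with $\gamma=\mu/2$, and loops cost at least $2\delta(x_3)\ge e^{-\jb{x}^\rho}$. The process $X^3$ is an autonomous diffusion. Its invariant probability $\pi$ has density proportional to $\jb{r}^{-2-\rho}$, and so has a finite second moment. On the plane $x_2=0$ the switcher can confine $X^1$ for free. We show that, off this plane, the cost of doing so is not integrable in time.

\step{I}{$V^\beta(0,1)=0$.} Clearly $V^\beta\le0$. Starting from $x=0$ in regime $1$, switch whenever $s_{I}X^1$ reaches $\delta(X^3)$. These switches are free because $X^2\equiv0$. Between switches $s_IX^1\le\delta(X^3)\le1$, and $s_IX^1$ increases when it is negative. Hence $|X^1|\le1$ and $f(X)=0$. On a bounded time interval, the speed of $X^1$ is pathwise bounded and $\delta(X^3)$ is pathwise bounded below, so $\tau_n\uparrow\infty$. If we stop switching after $\tau_n$, the loss is at most $C\int_0^\infty e^{-\beta t}\P(\tau_n\le t)^{1/2}dt$, by the second moment bound. This tends to $0$, which proves the claim.

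\step{II}{Divergence off the plane.} Start from $x=(0,1,r)$ in regime $1$, so that $X^2_t=e^{-t}$, and let $\beta\le1$. Put $R_t=(1+t)^{1/\rho}$ and $h(t,r)=H(\jb{r}/R_t)$, where $H\colon\R\to[0,1]$ is smooth, $H=0$ on $(-\infty,1]$ and $H=1$ on $[2,\infty)$. If $\Lc_0$ is the generator of $X^3$, then
\[
h+\jb{r}|\partial_rh|+|(\partial_t+\Lc_0)h|\le C\,1_{\{\jb{r}\ge R_t\}}.
\]
When $h(t,X^3_t)>0$ we have $\delta(X_t^3)\le X_t^2$, so a switch costs at least $|X^1_t|$. Therefore each jump of $Q_t=s_{I_t}X^1_th(t,X^3_t)$ is at most twice the cost paid, in absolute value. Between jumps, $Q$ has drift
\[
\mu\jb{X^3}h+s_IX^1\big((\partial_t+\Lc_0)h-h\big),
\]
and its martingale part is square integrable. Take any switching control with payoff $J>-\infty$ in \eqref{repbeta}. Apply It\^o's formula to $e^{-\beta t}Q_t$, which starts from $0$ and tends to $0$ in $L^1$. Since $|X^1|\le1-f(X)$, we obtain
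\[
\mu\int_0^\infty e^{-\beta t}\,\E\big[\jb{X^3_t}h(t,X^3_t)\big]dt\ \le\ C\int_0^\infty\P\big(\jb{X^3_t}\ge R_t\big)dt-CJ.
\]
Only $J$ depends on the control, so we may replace it by $V^\beta((0,1,r),1)$. Now integrate with respect to $\pi(dr)$, which makes $X^3$ stationary. We have $\int\jb{r}h(t,r)\pi(dr)\ge C^{-1}R_t^{-\rho}$ and $\pi(\jb{r}\ge R_t)\le CR_t^{-1-\rho}$, and the latter is integrable in $t$. Hence
\begin{equation}\label{div}
\int V^\beta\big((0,1,r),1\big)\pi(dr)\ \le\ C-\frac1C\int_0^\infty\frac{e^{-\beta t}}{1+t}\,dt\ \overset{\beta\to0}{\longrightarrow}\ -\infty.
\end{equation}

\step{III}{Conclusion.} If \eqref{erg} had a solution of at most quadratic growth, Proposition \ref{P:ellbound}, which does not use {\bf (H3$'$)}, would give $|V^\beta-\lambda/\beta|\le C\jb{x}^2$ for $\beta\le1$. Step I would force $\lambda=0$, and the bound would then contradict \eqref{div}.\ep

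\subsection{Oscillation in time and nonuniqueness}

\textbf{Proof (of Theorem \ref{T:ex}(ii)).} Let $d=2$, $U=\{|u|\le2\}\subset\R^2$, $c(i,j)=1$ for $j\ne i$, and let $R$ be the rotation by a right angle. Take
\[
b=u-x,\qquad\sigma=0,\qquad f=|u-x-Rx|,\qquad g=x_1.
\]
For any $\upsilon$ we have $\frac d{dt}g(e^{(T-t)R}X_t)\ge-f(X_t,\upsilon_t)$. By never switching, the switcher thus secures $g(e^{TR}x)$ in \eqref{repT}. If $|x|\le1$, the control $\upsilon_t=(\mathrm{Id}+R)e^{tR}x$ is admissible and gives $X_t=e^{tR}x$ and $f=0$, whatever the switcher does. Hence $V(T,x,i)=x_1\cos T-x_2\sin T$ for $|x|\le1$, and $\lambda=0$.\ep

\noindent\textbf{Proof (of Theorem \ref{T:ex}(iii)).} Let $d=1$, $m=3$, $b=-x$, $\sigma=1$, and $c(i,j)=2$ for $j\ne i$. Write $\Lc$ for the generator. Take a smooth compactly supported $h\not\equiv0$ with $0\le h\le1$. Listing the three regimes in order, put
\[
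f=\big(0,\,-\Lc h,\,-\sup|\Lc h|\big),\qquad\phi=(1,\,h,\,-1),\qquad\phi'=(0,\,h,\,h-2).
\]
Both $\phi$ and $\phi'$ solve \eqref{erg} classically with $\lambda=0$. Indeed, both terms of the minimum are nonnegative, the first vanishes in regimes $1$ and $2$, and the second vanishes in regime $3$. In regime $3$ the difference is $1-h$.\ep

\subsection{Oscillation in the discount factor}

For nonconvex Hamilton--Jacobi equations this phenomenon was discovered by Ziliotto \cite{Zil}; see Ishii \cite{Ishii} for monotone systems. We borrow from these works the idea of an optimal parameter that moves along a lacunary sequence. Here the parameter labels the periodic orbits of a dissipative switching system.

\medskip\noindent
\textbf{Proof (of Theorem \ref{T:ex}(iv)).} Let $d=m=3$, $x=(y,z,w)$, $U=[0,2]$, $\sigma=0$ and
\[
b(x,i,u)=\big(s_i-y,\ 2(s_i-z),\ u-w\big).
\]
Switches between regimes $1$ and $2$ cost $1/10$, and all other switches cost $2$. Let $a(y,z,i)$ be a bounded Lipschitz function with $a(\cdot,\cdot,3)=0$ and
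\[
a(y,z,i)=\frac{1-s_iz}{(1-s_iy)^2}-\frac45\qquad\text{for }|y|\le\tfrac12,\ |z|\le1,\ i=1,2.
\]
Let $\zeta\colon\R\to[0,\frac1{10}]$ be smooth, equal to $0$ on $(-\infty,-\frac14]$ and to $\frac1{10}$ on $[\frac14,\infty)$. Put $\psi(y,i)=\zeta(s_iy)$, $E=\{0\}\cup\{4^{-n}:n\ge1\}$, and
\[
f=a\,(1-u)-\mathrm{dist}(a,E)+u-w+(s_i-y)\partial_y\psi .
\]
All four assumptions hold, with $\gamma=1$.

\step{I}{Elimination of nature.} Let $\beta'=\beta/(1+\beta)$. Substitution in \eqref{ell} and uniqueness show that $V^\beta=\widetilde V^\beta(y,z,i)-w/(1+\beta)$. Here $\widetilde V^\beta$ is the value of the one-player switching problem in $(y,z)$ with running reward $G_\beta(a)+(s_i-y)\partial_y\psi$, where
\[
G_\beta(a)=\min(a,\,2\beta'-a)-\mathrm{dist}(a,E).
\]
The first term of $G_\beta$ is $1$-Lipschitz, so the maximum of $G_\beta$ is attained on $E$. It is always at most $\beta'$, and it equals $\beta'/2$ if $\beta'=2\cdot4^{-n}$.

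Let $a_t,\psi_t$ be the values of $a,\psi$ along a trajectory, and $\Delta_n\psi$ the jump of $\psi$ at the $n$-th switch. After an integration by parts, the payoff of a switching control becomes
\[
\int_0^\infty e^{-\beta t}G_\beta(a_t)dt+\Big[\beta\int_0^\infty e^{-\beta t}\psi_tdt-\psi(y,i)\Big]-\sum_ne^{-\beta\tau_n}\big(c(I_{\tau_n^-},I_{\tau_n})+\Delta_n\psi\big).
\]
The bracket lies in $[-\frac1{10},\frac1{10}]$, and each term of the sum is nonnegative. Thus $\widetilde V^\beta\le\frac{11}{10}$, and
\begin{equation}\label{up}
\widetilde V^\beta\le\tfrac6{10}\qquad\text{if }\beta'=2\cdot4^{-n}.
\end{equation}
In regime $3$ the running reward is zero and leaving costs $2$, so $\widetilde V^\beta(\cdot,\cdot,3)=0$. In particular $V^\beta(0,3)=0$ and $\lambda=0$.

\step{II}{Periodic orbits.} For $r\in[\frac14,\frac12]$ let $P_r=(r,2r/(1+r^2))$. In regime $i\in\{1,2\}$ the quantity $(1-s_iz)/(1-s_iy)^2$ is conserved, and it equals $1/(1+r^2)$ at $\pm P_r$. Hence regime $1$ carries $-P_r$ to $P_r$, and regime $2$ carries $P_r$ back to $-P_r$. Along this orbit $a\equiv1/(1+r^2)-\frac45$, and $\Delta_n\psi=-\frac1{10}$ at every switch. For $n\ge2$ we can choose $r$ so that $a\equiv4^{-n}$. Therefore
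\begin{equation}\label{low}
\widetilde V^\beta(-P_r,1)\ge\frac1{1+\beta}-\frac1{10}\qquad\text{if }\beta'=4^{-n}.
\end{equation}

\step{III}{Conclusion.} By \eqref{up} and \eqref{low}, the maximum of $V^\beta(\cdot,1)$ over $[-1,1]^2\times\{0\}$ has no limit as $\beta\to0$. So $V^\beta-\lambda/\beta=V^\beta$ does not converge. Neither does $\phi^\beta$, because $V^\beta=\phi^\beta-\phi^\beta(0,3)$.\ep

\appendix
\section{Appendix: doubling of variables}

For a nonempty set $\J\subset\I_m$ and a continuous function $h(t,x,i,u)$, consider the scalar equation
\begin{equation}\label{scalar}
\partial_tv-\max_{i\in\J}\min_{u\in U}\big[\Lc^{i,u}v+h\big]=0.
\end{equation}
When $v$ is continuous, zeroth order terms such as $\beta v$ are absorbed into $h$.

\begin{Lemma}\label{L:double}
Let $v$ be an upper semicontinuous subsolution of \eqref{scalar}, and $v'$ a lower semicontinuous supersolution of \eqref{scalar} with $h'$ in place of $h$, each on an open set.
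\begin{itemize}
\item[\rm(i)] Let $\psi\in C^{1,2}$ and $0<A\in C^1$. At any local maximum point $(t,x,y)$ of $v(t,x)-v'(t,y)-\psi(t,x)-A(t)|x-y|^2$,
\[
\partial_t\psi(t,x)+\big(A'(t)+2\gamma A(t)\big)|x-y|^2\le\max_{i\in\J,\,u\in U}\big[\Lc^{i,u}\psi(t,x)+h(t,x,i,u)-h'(t,y,i,u)\big].
\]
\item[\rm(ii)] On the common domain, $w=v-v'$ satisfies $\partial_tw-\max_{i\in\J,u\in U}[\Lc^{i,u}w+h-h']\le0$.
\end{itemize}
\end{Lemma}
\textbf{Proof.} (i) Let $\xi=2A(t)(x-y)$ and $\eta>0$. We use the parabolic Crandall--Ishii lemma (Theorem 8.3 in \cite{CIL}), whose condition (8.5) follows from the equations. It provides $(\tau,\xi,X)$ in the closed parabolic superjet of $v-\psi$ at $(t,x)$, and $(\tau',\xi,Y)$ in the closed parabolic subjet of $v'$ at $(t,y)$, such that
\[
\tau-\tau'=A'|x-y|^2,\qquad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le(2A+8\eta A^2)\begin{pmatrix}\mathrm{Id}&-\mathrm{Id}\\-\mathrm{Id}&\mathrm{Id}\end{pmatrix}.
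\]
By the matrix inequality and {\bf (H2)}, we have, uniformly in the omitted arguments $(i,u)$,
\[
\big(b(x)-b(y)\big).\xi+\tfrac12\mathrm{tr}\big(\sigma\sigma\trans(x)X-\sigma\sigma\trans(y)Y\big)\le\big(-2\gamma A+4\eta A^2L_1^2\big)|x-y|^2.
\]
Subtract the two viscosity inequalities, bound the difference of the two max-min expressions by the maximum of the differences, and let $\eta\to0$.

(ii) Let $w-\psi$ have a strict local maximum at $(t,x)$. For $A\equiv n$ large, the function in (i) has local maximum points $(t_n,x_n,y_n)\to(t,x,x)$. Apply (i), drop the nonnegative term $2\gamma n|x_n-y_n|^2$, and let $n\to\infty$.\ep

\end{document}
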